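\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\WW}{\mathbb W}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xb}{\mathbf X}
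\newcommand{\Jb}{\mathbf J}
\newcommand{\hS}{{\widehat S}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}

\title[The full H\"ormander condition with delays]{The full H\"ormander condition for stochastic equations with delays, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove H\"ormander's theorem for stochastic differential equations with finitely many delays and smooth distributed memory. The criterion uses the Lie brackets of all time-shifted copies of the equation, so the drift and the delayed noises may be iterated freely. Previously they could enter only once, at the last step. The only restriction on brackets occurs at a discrete set of resonant maturities, and we show that it cannot be dropped. For analytic equations started at an equilibrium of the drift, the criterion is necessary and sufficient for a density to exist. Finally, spanning at every point gives a density but not always a smooth one. For bounded diffusion coefficients, the threshold is Gaussian degeneracy at infinity.
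\end{abstract}

\maketitle
\hrule
\tableofcontents
\hrule

\section{Introduction}

Let $W=(W^1,\dots,W^m)$ be a Brownian motion with filtration $(\Fc_t)$, and put $W^0_t=t$. Given a maturity $T>0$ and delays $0=h_0<h_1<\dots<h_{N-1}$, we study the law of $X_T$, where
\begin{equation}\label{eq:sde}
dX_t=\sum_{k=0}^m V_k(t,X)\circ dW^k_t,\qquad V_k(t,X):=V_k(t,X_t,X_{t-h_1},\dots,X_{t-h_{N-1}}),
\end{equation}
and $X_t=X_0$ is deterministic for $t\le0$. Write $\pa_i$ for the derivative in the argument $X_{t-h_i}$. As in \cite{CE}, Eq.~\eqref{eq:sde} amounts to the It\^o equation $dX_t=\sum_k\widetilde V_k(t,X)\,dW^k_t$ with
\[
\widetilde V_0=V_0+\tfrac12\sum_{k=1}^m\pa_0V_k\cdot V_k,\qquad \widetilde V_k=V_k\quad(k\ge1),
\]
and we take this as its definition.

Without delays, H\"ormander's theorem \cite{Hor} gives a smooth density when the iterated brackets span. The drift may appear in a bracket any number of times, and for analytic coefficients the condition is also necessary. Our aim is to determine how much of this survives when there are delays.

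\medskip
\noindent{\bf Literature review: }
Kusuoka and Stroock \cite{KS} handle general path dependence under uniform ellipticity. Bell and Mohammed \cite{BM} allow a diffusion coefficient $g(t,X_{t-h})$ to degenerate on a hypersurface. Takeuchi \cite{Tak} uses brackets of Markovian diffusion fields together with a path-dependent drift.

The closest work is that of Chhaibi and Ekren \cite{CE}, who treat \eqref{eq:sde} and discovered that noise from the past contributes through \emph{semi-brackets} $\pa_iU\cdot V_k(\cdot-h_i)$. They form brackets $U$ of $V_1,\dots,V_m$ in the present variable, and then allow a single last operation, which is either a semi-bracket or a drift bracket. This leaves out the system $dX^1_t=dW_t$, $dX^2_t=X^1_{t-h}dt$. Later, Ohashi, Russo and Shamarova \cite{ORS} treated a broad class of path-dependent coefficients. Their condition involves the vertical brackets of the diffusion fields only, and they point out that their method cannot use the drift.

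On the deterministic side, rank conditions for the controllability of linear delay systems go back to Kirillova and Churakova \cite{KC}. Brackets in time-shifted variables are used for nonlinear control systems by Califano, M\'arquez-Mart\'inez and Moog \cite{CMM,CM}. The lifted fields below are of this type. They come from the classical method of steps.

\medskip
\noindent{\bf Contributions of the paper: }
\begin{itemize}
\item Theorem \ref{thm:main} allows drift brackets and delayed noises in any number and order, with no arithmetic condition on the delays. It contains the main theorem of \cite{CE}. It also provides drift brackets for distributed delays with smooth kernels.
\item Theorem \ref{thm:analytic} is a converse. For analytic equations started at an equilibrium, the law is either absolutely continuous or singular, and the brackets at the initial point decide which.
\item Theorem \ref{thm:sharp} shows that the remaining provisos cannot be removed. In particular, the literal transcription of H\"ormander's theorem to delay equations is false.
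\end{itemize}
Our memory terms are smooth in time. The rougher functionals allowed in \cite{BM,Tak,ORS} are not covered.

\subsection{Setting and main statements}
The process $X$ takes values in a separable Hilbert space $E$. The main case is $E=\R^d$; infinite dimension is only needed for distributed delays. We write $\LL=\bigcap_{p<\infty}L^p(\Omega)$. A map of $(t,x)$ is called \emph{tame} if it is smooth and if it and each of its derivatives are bounded by a polynomial in $|x|$, locally uniformly in $t$.

\begin{assumption}[Regularity, in force throughout]\label{ass}
The maps $V_k:\R_+\times E^N\to E$ are tame. The $\pa_iV_k$ are tame as maps into the Hilbert--Schmidt operators. The $\pa_i\widetilde V_k$ are bounded in Hilbert--Schmidt norm, locally uniformly in $t$.
\end{assumption}

For $E=\R^d$ this is implied by the assumptions of \cite{CE}.

\begin{definition}[Dates]
Let $\Lambda=\{\sum_i n_ih_i:n_i=0,1,2,\dots\}$. Define the finite sets
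\begin{align*}
S&=(T-\Lambda)\cap(0,T],& \hS&=(S+\Lambda)\cap(0,T],\\
\Theta^-&=(\hS-\Lambda)\cap(0,T],& \Theta^+&=\Theta^-\cup\{0\}.
\end{align*}
The maturity $T$ is \emph{resonant} if $\hS\cap\Lambda\neq\emptyset$.
\end{definition}

A resonant $T$ equals $\lambda+\nu-\mu$ for some $\lambda,\mu,\nu\in\Lambda\cap[0,T]$. Hence a bounded interval contains only finitely many resonant maturities. With a single delay $h$ we have $S=\hS=\Theta^-$, and $T$ is resonant exactly when it is a multiple of $h$.

\begin{definition}[Lifted fields and brackets]\label{def:fields}
1) Let $\Theta$ be one of $S,\Theta^-,\Theta^+$. In the coordinates $(s,x)\in[-\min\Theta,\infty)\times E^\Theta$, set for $0\le k\le m$ and $\tau\in\Theta$
\[
A_{k,\tau}=V_k(\tau+s,x_\tau,x_{\tau-h_1},\dots,x_{\tau-h_{N-1}})\,\pa_{x_\tau},\qquad
A_0=\pa_s+\sum_{\tau\in\Theta}A_{0,\tau},
\]
with the convention $x_\sigma=X_0$ for $\sigma\notin\Theta$.

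2) A \emph{letter} is either $0$ or a \emph{noise letter} $(k,\tau)$ with $1\le k\le m$ and date $\tau\in S$. A \emph{word} is a finite sequence of letters starting with a noise letter. With $[A,B]=DB\cdot A-DA\cdot B$, we define
\[
B_a=A_a,\qquad B_{wa}=[A_a,B_w].
\]
We keep the notation $B_w$ for $\Theta=S$, and write $B_w^\pm$ for $\Theta=\Theta^\pm$.

3) A word is \emph{admissible} if $B^+_w(0,x)=B^-_w(0,(x_\tau)_{\tau>0})$ whenever $x_0=X_0$.
\end{definition}

The brackets have no component along $\pa_s$ or $\pa_{x_0}$, so the equality in 3) makes sense. Admissibility is usually automatic.

\begin{lemma}\label{lem:adm}
A word $w$ is admissible in each of the following cases.
\begin{enumerate}
\item[(i)] $T$ is not resonant.
\item[(ii)] $V_0(t,X_0,\dots,X_0)=0$ for small $t\ge0$.
\item[(iii)] The letter $0$ does not occur in $w$, or it occurs once and no letter before it has its date in $\{h_1,\dots,h_{N-1}\}$.
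\end{enumerate}
\end{lemma}

Put $\Xb=(X_\tau)_{\tau\in S}$. Fix a bounded linear map $\Pi:E^S\to\R^d$ and let $F=\Pi\Xb$. The basic choice is $E=\R^d$ and $\Pi x=x_T$, for which $F=X_T$. Spanning is measured by
\[
\rho_n(x)=\min_{|\zeta|=1}\ \max\big\{|\langle\zeta,\Pi B_w(0,x)\rangle|:\ w\text{ admissible of length}\le n\big\}.
\]

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If almost surely the vectors $\Pi B_w(0,\Xb)$, with $w$ admissible, span $\R^d$, then $F$ has a density.
\item If $1/\rho_n(\Xb)\in\LL$ for some $n$, then this density is smooth and belongs to the Schwartz class.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor}
Let $E=\R^d$ and $F=X_T$. The density exists and is of Schwartz class in each of the following cases.
\begin{enumerate}
\item[(a)] $\rho_n(x)\ge c(1+|x|)^{-l}$ for some $n,l$ and $c>0$.
\item[(b)] $V_1,\dots,V_m$ are bounded, and there is $n$ such that $\inf_x e^{\kappa|x|^2}\rho_n(x)>0$ for every $\kappa>0$.
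\item[(c)] $X$ is bounded on $[0,T]$ by a constant, and for every $x$ the vectors $\Pi B_w(0,x)$, with $w$ admissible, span $\R^d$.
\end{enumerate}
\end{corollary}

\begin{rmk}[Comparison with \cite{CE}]
There $h_{N-1}<T$. If $w$ consists of noise letters of date $T$, then $B_w=U\pa_{x_T}$, where $U$ is up to sign a bracket of $V_1,\dots,V_m$ in the present variable. For $i,k\ge1$ we have
\begin{align*}
\Pi B_{w(k,T-h_i)}&=\pa_iU\cdot V_k(\cdot-h_i),\\
\Pi B_{w0}&=\pa_tU+\sum_{j\ge0}\pa_jU\cdot V_0(\cdot-h_j)-\pa_0V_0\cdot U.
\end{align*}
These are all the fields used in \cite{CE}, and the words are admissible by Lemma \ref{lem:adm}(iii). The main theorem of \cite{CE} therefore follows from (a) with $l=0$ and from (c), for every $T$.
\end{rmk}

Next comes the converse. Let $x^*\in E^S$ be the point all of whose components equal $X_0$.

\begin{thm}\label{thm:analytic}
Let $\dim E<\infty$. Suppose that the $V_k$ are real analytic on $\R\times E^N$, that $V_0$ has linear growth locally uniformly in $t\in\R$, and that $V_0(t,X_0,\dots,X_0)=0$ for all $t$. Then, for every $T>0$, the following are equivalent.
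\begin{enumerate}
\item[(a)] $F$ has a density.
\item[(b)] The law of $F$ is not singular with respect to Lebesgue measure.
\item[(c)] Almost surely, the vectors $\Pi B_w(0,\Xb)$ span $\R^d$.
\item[(d)] There are words $w_1,\dots,w_d$ and $v_1,\dots,v_r$, with $r\ge0$, such that
\[
B_{v_1}\cdots B_{v_r}\det(\Pi B_{w_1},\dots,\Pi B_{w_d})\,(0,x^*)\neq0,
\]
where the $B_{v_j}$ act as derivations.
\end{enumerate}
\end{thm}

One would like to drop the moment condition, admissibility and the equilibrium hypothesis. None of these can be dropped.

\begin{thm}\label{thm:sharp}
There are equations satisfying Assumption \ref{ass}, with $E=\R^d$ and $F=X_T$, of each of the following kinds.
\begin{enumerate}
\item For any given $\kappa>0$: $d=1$, $V_1$ is bounded and positive, $\rho_1(x)\ge e^{-\kappa|x|^2}$, and the density of $X_T$ is not smooth. It is unbounded if $\kappa>1$.
\item $T$ is resonant, finitely many vectors $\Pi B_w(0,x)$ span $\R^d$ uniformly in $x$, and $X_T$ lies in a fixed hyperplane.
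\item The coefficients are affine, $T$ is not resonant, $X_T$ is a nondegenerate Gaussian vector, and almost surely the $\Pi B_w(0,\Xb)$ do not span.
\end{enumerate}
\end{thm}

Part (1) shows that Corollary \ref{cor}(b) is sharp. It also shows that, unlike in the Markovian case, no spanning condition at the initial point can give smoothness.

\begin{proof}[Idea of the proof of Theorem \ref{thm:main}]
For small $|s|$, the values $X_{\tau+s}$ solve an equation without delay, with fields $A_a$ and independent driving noises. Its Jacobian $\Jb_s$ is invertible, although that of \eqref{eq:sde} need not be. The Malliavin derivative of $\Xb$ at time $\tau+s$ equals $Q^-\Jb_s^{-1}A_{k,\tau}$ for $s<0$ and $Q^+\Jb_s^{-1}A_{k,\tau}$ for $s>0$. A Norris argument on each side then bounds $Q^\pm\Jb_0^{-1}B^\pm_w$ in terms of the Malliavin matrix.

The operators $Q^\pm$ are anticipating and may be degenerate, so neither bound suffices alone. But their \emph{difference} is explicit, and subtracting the two bounds leaves exactly $B_w(0,\Xb)$. In the linear case, this amounts to reading the rank condition from the jumps of the derivatives of the fundamental solution.
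\end{proof}

\subsection{Examples}

\subsubsection{A chain of delayed integrators}
Take $X_0=0$ and
\[
dX^1_t=dW_t,\qquad dX^{j+1}_t=f_j(X^j_{t-h})\,dt\quad(1\le j<d),
\]
where the $f_j$ have bounded derivatives, $f_j(0)=0$ and $\inf f_j'>0$. The fields of \cite{CE} span only the first axis. In our criterion all words are admissible, by Lemma \ref{lem:adm}(ii). For $l<d$ and $lh<T$,
\[
\Pi\,(\ad A_0)^lA_{1,T-lh}=(-1)^l\prod_{j=1}^lf_j'\big(x^j_{T-(l+1-j)h}\big)\,e_{l+1}.
\]
So $X_T$ has a smooth density for $T>(d-1)h$. This range is exact, since $X^d_T=0$ otherwise.

\subsubsection{Linear equations}
For $dX_t=\sum_iC_iX_{t-h_i}dt+K\,dW_t$, the brackets are constant and all words are admissible. Up to sign, the nonzero $\Pi B_w$ are the nonzero columns of the matrices
\[
\sum_{h_{i_1}+\dots+h_{i_l}=\lambda}C_{i_1}\cdots C_{i_l}K,\qquad l\ge0,\quad\lambda<T.
\]
We recover a Kalman condition of the type found in \cite{KC}.

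\subsubsection{A continuum of delays}
Let $Y$ solve an equation in $\R^d$ whose coefficients depend, in addition to the discrete delays, on the finite-dimensional quantity
\[
M_t=\sum_{i=0}^{N-1}\int_0^{(t-h_i)^+}K_i(t,r)\,g(Y_r)\,dr.
\]
Here the $K_i$ are smooth matrix kernels and $g$ is tame and Lipschitz. The coefficients are tame, and Lipschitz in space when written in It\^o form. We show that this is an instance of \eqref{eq:sde}.

Change the $K_i$ outside a neighbourhood of $[0,T]^2$, so that they become periodic in $t$ and compactly supported in $r$. Expand $K_i(t,r)=\sum_{n\ge1}\phi_n(t)K_{i,n}(r)$ in the trigonometric basis. Choose $n_1<n_2<\cdots$ such that $\|K_{i,n}\|_{C^l}\le n^{-l-1}$ for $n\ge n_l$. Put $\omega_n=n^l$ for $n_l\le n<n_{l+1}$, and $\omega_n=1$ for $n<n_1$. Then
\[
M_t=\sum_{i,n}\omega_n^{-1}\phi_n(t)\,\Xi^{i,n}_{t-h_i},\qquad\text{where}\quad \Xi^{i,n}_t=\omega_n\int_0^{t^+}K_{i,n}(r)g(Y_r)\,dr.
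\]
Both $(\omega_nK_{i,n})_n$ and $(\omega_n^{-1}\phi_n)_n$ are smooth $\ell^2$-valued functions. So $X=(Y,\Xi)$ solves \eqref{eq:sde} in $\R^d\times\ell^2$. The $\pa_iV_k$ and their directional derivatives have bounded rank, so Assumption \ref{ass} holds. Theorem \ref{thm:main} thus applies to $F=Y_T$.

For instance, let
\[
dY^1_t=dW_t,\qquad dY^2_t=\Big(\int_0^t\gamma(t-r)g(Y^1_r)\,dr\Big)dt,\qquad\inf|g'|>0.
\]
Here $N=1$, so no $T$ is resonant. An induction gives
\[
\Pi(\ad A_0)^{l+2}A_{1,T}=(-1)^l\gamma^{(l)}(0)g'(y^1)\,e_2.
\]
Hence $Y_T$ has a smooth density whenever the smooth kernel $\gamma$ is not flat at $0$.

\subsection{Structure of the paper}
Section \ref{s:prelim} proves Lemma \ref{lem:adm} and the expansions we need. Section \ref{s:derivative} factorizes the Malliavin derivative and computes the jump $Q^--Q^+$. Theorems \ref{thm:main} and \ref{thm:analytic} are proved in Section \ref{s:argument}, and Theorem \ref{thm:sharp} in Section \ref{s:sharp}.

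\section{Preliminaries}\label{s:prelim}

The letter $R$ denotes a random variable in $\LL$ with $R\ge1$, which may change from line to line. Increments are written $Y_{s,t}=Y_t-Y_s$. We write $r_{s,t}=O(|t-s|^\beta)$ if $\|r_{s,t}\|_{L^p}\le C_p|t-s|^\beta$ for every $p$. By H\"older's inequality, such a bound survives multiplication by any element of $\LL$, adapted or not.

\subsection{The lifted fields}
On $\Theta^\pm$ we also need \emph{extended words}. Their first letter is a noise letter with date in $S$, and their later noise letters may have any date in $\Theta^\pm$. We view $E^\hS$ as a subspace of $E^{\Theta^\pm}$, and write $\pr$ for the projection onto $E^S$.

\begin{lemma}\label{lem:support}
On $\Theta^\pm$, each $D_xA_a$ maps $E^\hS$ into itself, and $B^\pm_w$ takes values in $E^\hS$ for every extended word. For every word, $\pr B_w^-(s,x)=B_w(s,\pr x)$.
\end{lemma}

\begin{proof}
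We have $D_xA_{k,\tau}\cdot v=\sum_i(\pa_iV_k\cdot v_{\tau-h_i})\pa_{x_\tau}$. For $v\in E^\hS$ this vanishes unless some $\tau-h_i$ lies in $\hS$, and in that case $\tau\in\hS$. This proves the first claim, and the second follows by induction.

If $\tau\in S$, then each $\tau-h_i$ is in $S$ or is nonpositive. So for each letter $a$, the field $A_a$ on $\Theta^-$ projects to the field $A_a$ on $S$. The same then holds for brackets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
Work on $\Theta^+$ and let $\Sigma=\{x_0=X_0\}$. The fields $A_{k,\tau}$ with $\tau>0$ and the field $A_0-A_{0,0}$ are tangent to $\Sigma$. They restrict to the fields $A_{k,\tau}$ and $A_0$ of $\Theta^-$. So it suffices to show that deleting $A_{0,0}$ from $A_0$ does not change $B_w^+$ on $\Sigma\cap\{s=0\}$.

In case (ii), $A_{0,0}$ vanishes on $\Sigma$ for small $s\ge0$, and we are done. For the other cases, note that $A_{0,0}$ depends only on $(s,x_0)$. It therefore commutes with any bracket that does not depend on $x_0$. For $\tau>0$, the field $A_{k,\tau}$ can depend on $x_0$ only if $\tau$ is one of the $h_i$. This settles (iii). In case (i), no $h_i$ belongs to $\Theta^-$, since otherwise $\hS$ would meet $\Lambda$. By induction, no bracket then depends on $x_0$.
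\end{proof}

\subsection{Shifted Brownian motions and their roughness}\label{ss:rough}
Let $I=[s_0,s_1]$ have length at most $1$. Let $\Theta$ be a finite set such that the intervals $\tau+I$, $\tau\in\Theta$, are disjoint subsets of $\R_+$. Put $\Ac=\{1,\dots,m\}\times\Theta$. Then
\[
\Wc^{(k,\tau)}_s=W^k_{\tau+s}-W^k_{\tau+s_0},\qquad s\in I,
\]
is a standard Brownian motion in $\R^\Ac$. Its Stratonovich iterated integrals $\WW^{ab}_{s,t}=\int_s^t\Wc^a_{s,u}\circ d\Wc^b_u$ satisfy
\begin{equation}\label{eq:shuffle}
\WW^{ab}_{s,t}+\WW^{ba}_{s,t}=\Wc^a_{s,t}\Wc^b_{s,t}.
\end{equation}
We use the H\"older roughness of Brownian motion, due to Hairer and Pillai \cite{HP}, with exponent $3/5$. See also \cite[Proposition 6.11]{FH}.

\begin{lemma}\label{lem:rough}
There is a random variable $L>0$ with $1/L\in\LL$ such that, almost surely, the following holds. For all $s\in I$, $0<\delta\le|I|/2$ and $\varphi\in\R^\Ac$, there is $t\in I$ with $|t-s|\le\delta$ and $|\langle\varphi,\Wc_{s,t}\rangle|\ge L\delta^{3/5}|\varphi|$.
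\end{lemma}

The next lemma turns moment bounds into pathwise bounds.

\begin{lemma}\label{lem:path}
Let $(r_{s,t})_{s\le t}$ be a random field on $I$ whose $\frac13$-H\"older norm in $(s,t)$ belongs to $\LL$. Suppose $r_{s,t}=O(|t-s|^\beta)$, and let $0<\beta'<\beta\le2$. Then almost surely $|r_{s,t}|\le R|t-s|^{\beta'}$ for all $s\le t$.
\end{lemma}

\begin{proof}
Let $m_\delta=\sup_{t-s\le\delta}|r_{s,t}|$. Rounding $s$ and $t$ down to a grid of mesh $\delta^6$ changes $r_{s,t}$ by at most $R\delta^2$. There are at most $C\delta^{-12}$ pairs of grid points, so $\|m_\delta\|_{L^p}\le C_p\delta^{\beta-12/p}$. Hence $\sum_{l\ge0}2^{l\beta'}m_{2^{-l}}$ is in $L^p$ for all large $p$.
\end{proof}

\subsection{Expansion of triangular systems}
The initial value of the lifted equation depends on $\Wc$, so It\^o calculus in the filtration of $\Wc$ is not available. We work instead in the original filtration, one date at a time.

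Keep $I$ and $\Theta$ as above. Let $Y=(Y^\tau)_{\tau\in\Theta}$ be a continuous process on $I$ with values in a product of Hilbert spaces. Assume that $\sup_I|Y|\in\LL$ and that $Y^\tau_s$ is $\Fc_{\tau+s}$-measurable. For $0\le k\le m$, let $G_{k,\tau}(s,y)$ be a tame field that points in the direction $y^\tau$ and depends only on $s$ and $(y^\sigma)_{\sigma\le\tau}$. Put $G_0=\pa_s+\sum_\tau G_{0,\tau}$ and $z_s=(s,Y_s)$.

\begin{lemma}\label{lem:exp}
Suppose that, for each $\tau$, we have in the It\^o sense
\begin{equation}\label{eq:tri}
dY^\tau_s=\sum_{k=1}^mG_{k,\tau}(z_s)\,dW^k_{\tau+s}+\Big(G_{0,\tau}+\frac12\sum_{k=1}^mDG_{k,\tau}\cdot G_{k,\tau}\Big)(z_s)\,ds.
\end{equation}
Then, for $s\le t$ in $I$,
\begin{multline}\label{eq:davie}
z_{s,t}=G_0(z_s)(t-s)+\sum_{a\in\Ac}G_a(z_s)\Wc^a_{s,t}\\
+\sum_{a,b\in\Ac}(DG_b\cdot G_a)(z_s)\WW^{ab}_{s,t}+O(|t-s|^{3/2}).
\end{multline}
\end{lemma}

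\begin{proof}
The Burkholder--Davis--Gundy (BDG) inequality gives $z_{s,t}=O(|t-s|^{1/2})$. A second application gives $z_{s,t}=\sum_aG_a(z_s)\Wc^a_{s,t}+O(|t-s|)$. For $b=(k,\tau)$ and $u\ge s$, Taylor's formula then yields
\[
G_b(z_u)=G_b(z_s)+\sum_a(DG_b\cdot G_a)(z_s)\Wc^a_{s,u}+O(|u-s|).
\]
Only letters $a$ of date at most $\tau$ contribute. So every term, including the remainder, is $\Fc_{\tau+u}$-measurable, and we may integrate against $dW^k_{\tau+u}$. By BDG the remainder contributes $O(|t-s|^{3/2})$.

The integral $\int_s^t\Wc^a_{s,u}dW^k_{\tau+u}$ is a limit of left Riemann sums, so it equals $\WW^{ab}_{s,t}-\frac12\delta_{ab}(t-s)$. Finally, freezing the drift of \eqref{eq:tri} at time $s$ costs $O(|t-s|^{3/2})$, and the two terms with a factor $\frac12$ cancel.
\end{proof}

\section{The Malliavin derivative}\label{s:derivative}

\subsection{The linearized equation}
Picard iteration gives a unique solution of \eqref{eq:sde}, with $\sup_{t\le T+1}|X_t|\in\LL$. For $r\ge0$, define $J_{r,t}=0$ for $t<r$ and
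\[
J_{r,t}=\id+\sum_{k,i}\int_r^t\pa_i\widetilde V_k(u,X)\,J_{r,u-h_i}\,dW^k_u,\qquad t\ge r.
\]
This is a linear equation with bounded coefficients for the Hilbert--Schmidt operator $J_{r,t}-\id$. Hence $\|J_{r,t}\|\in\LL$.

We will use the following superposition principle. Take finitely many times $r_j\ge0$ and $\Fc_{r_j}$-measurable vectors $v_j$ with $|v_j|\in\LL$. By Gronwall's lemma, the equation
\begin{equation}\label{eq:lin}
Y_t=\sum_jv_j\mathbf 1_{t\ge r_j}+\sum_{k,i}\int_0^t\pa_i\widetilde V_k(u,X)\,Y_{u-h_i}\,dW^k_u,\qquad0\le t\le T,
\end{equation}
with $Y=0$ at negative times, has a unique adapted solution bounded in $L^2$. It is $Y_t=\sum_jJ_{r_j,t}v_j$.

\begin{proposition}[Kusuoka--Stroock]\label{prop:KS}
We have $X_t\in\mathbb D^\infty(E)$, and $\Dc^k_rX_t=J_{r,t}V_k(r,X)$ for almost every $(r,\omega)$.
\end{proposition}

\begin{proof}
In finite dimension this is in \cite[Section 2]{KS}; see also \cite[Section 3]{CE}. In general, take finite-rank orthogonal projections $p_n\uparrow\id$ that fix $X_0$. Let $X^n$ solve the It\^o equation with coefficients $p_n\widetilde V_k$. Then $X^n_t\to X_t$ in every $L^p$.

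Each kernel $\Dc_{r_1}\cdots\Dc_{r_j}X^n$ solves a linear equation. Its homogeneous part is bounded uniformly in $n$. Its other terms are bounded, uniformly in $n$, by polynomials in the norms of $X^n$ and of the kernels of lower order. By induction on $j$, BDG and Gronwall bound these kernels in every $L^p$, uniformly in $n$ and in $r_1,\dots,r_j$. Thus $X_t\in\mathbb D^\infty(E)$, by weak compactness \cite[Lemma 1.5.3]{Nua}. Differentiating the equation shows that $\Dc^k_rX$ solves \eqref{eq:lin} with the single jump $V_k(r,X)$ at time $r$.
\end{proof}

\subsection{Factorization on both sides of the maturity}
Fix $\ve\in(0,1)$ such that distinct points of
\[
\{\tau\pm h_i:\tau\in\Theta^+,\ 0\le i<N\}
\]
are more than $2\ve$ apart. For $|s|\le\ve$, define the \emph{lifted Jacobian} $\Jb_s$ on $E^\hS$ by its blocks:
\begin{equation}\label{eq:liftJ}
\Jb^{\tau\sigma}_s=\delta_{\tau\sigma}\id+\sum_{k=0}^m\ \sum_{i:\,\tau-h_i\in\hS}\int_{-\ve}^s\pa_i\widetilde V_k(\tau+u,X)\,\Jb_u^{\tau-h_i,\sigma}\,dW^k_{\tau+u}.
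\end{equation}
These equations are solved in increasing order of $\tau$. The row of index $\tau$ of $\Jb_s$ is $\Fc_{\tau+s}$-measurable.

\begin{lemma}\label{lem:inv}
Almost surely $\Jb_s$ is invertible for all $|s|\le\ve$, and $\sup_s(\|\Jb_s\|+\|\Jb_s^{-1}\|)\in\LL$.
\end{lemma}

\begin{proof}
BDG and Gronwall bound $\sup_s\|\Jb_s-\id\|$ in $\LL$, even in Hilbert--Schmidt norm. Since $\Jb^{\tau\sigma}=0$ for $\tau<\sigma$, it remains to invert the diagonal blocks.

Such a block $H$ solves $dH=\sum_kC_kH\,dW^k$, with $C_k=\pa_0\widetilde V_k$ bounded. Let $H'$ start from $\id$ and solve $dH'=-\sum_{k\ge0}H'C_k\,dW^k+\sum_{k\ge1}H'C_k^2\,ds$. It obeys the same moment bounds, and It\^o's formula gives $H'H=\id$. As $H-\id$ is compact, $H'=H^{-1}$.
\end{proof}

Let $P_s:E^\hS\to E^S$ be given by
\[
(P_sv)_\sigma=\sum_{\tau\in\hS}J_{\tau+s,\sigma}v_\tau.
\]
It is the response of $\Xb$ to perturbations made at the times $\tau+s$. The following identity is the key to the paper.

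\begin{proposition}\label{prop:jump}
There are random operators $Q^\pm:E^\hS\to E^S$, with norms in $\LL$, such that
\begin{equation}\label{eq:jump}
Q^--Q^+=\pr\,\Jb_0.
\end{equation}
Moreover, for each $s\in(-\ve,\ve)$, almost surely $P_s=Q^-\Jb_s^{-1}$ if $s\le0$, and $P_s=Q^+\Jb_s^{-1}$ if $s>0$.
\end{proposition}

\begin{proof}
Fix $s$ and a deterministic $v\in E^\hS$. Let $U=\hS+[s,\ve)$. Define an adapted process by
\[
Y_{\tau+u}=(\Jb_uv)_\tau\quad\text{for }\tau\in\hS,\ u\in[s,\ve),\qquad Y=0\quad\text{outside }U.
\]
We claim that $Y$ solves \eqref{eq:lin} on $[0,T]$, with jumps $(\Jb_sv)_\tau$ at the times $\tau+s$ and $-(\Jb_\ve v)_\tau$ at the times $\tau+\ve$.

First let $t=\tau+u\in U$. By the choice of $\ve$, $Y_{t-h_i}$ equals $(\Jb_uv)_{\tau-h_i}$ if $\tau-h_i\in\hS$, and vanishes otherwise. So on $U$ the claim is \eqref{eq:liftJ}.

Now let $t\le T$, and suppose that $t-h_i=\tau+u\in U$. Then $\tau+h_i\le T+\ve$, which forces $\tau+h_i\le T$. Hence $\tau+h_i\in\hS$ and $t\in U$. The integrands in \eqref{eq:lin} therefore vanish on $[0,T]\setminus U$, and the claim follows.

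Evaluating the superposition formula at the dates of $S$ gives
\[
\mathbf 1_{s\le0}\,\pr\Jb_0v=P_s\Jb_sv-P_\ve\Jb_\ve v.
\]
Let $v$ run through a countable dense set, and put $Q^+=P_\ve\Jb_\ve$ and $Q^-=Q^++\pr\Jb_0$.
\end{proof}

\section{Malliavin's argument: subtracting the two sides}\label{s:argument}

The Malliavin matrix $\Mc$ of $\Xb$ is defined by
\[
\langle\eta,\Mc\eta\rangle=\sum_{k=1}^m\int_0^\infty\langle\eta,\Dc^k_r\Xb\rangle^2dr,\qquad\eta\in E^S.
\]

\subsection{The evolution of \texorpdfstring{$Z_w$}{Zw}}
Put $I^-=[-\ve,0]$, $I^+=[0,\ve]$ and $\Xb^\pm_s=(X_{\tau+s})_{\tau\in\Theta^\pm}$. We fix a sign, often omit it, and use the notation of Subsection \ref{ss:rough} for $(I^\pm,\Theta^\pm)$.

If $\tau\in\Theta^\pm$ and $\tau-h_i\notin\Theta^\pm$, then $\tau-h_i+s\le0$ on $I^\pm$. So the convention in Definition \ref{def:fields} agrees with the initial condition, and
\[
A_{k,\tau}(s,\Xb^\pm_s)=V_k(\tau+s,X)\,\pa_{x_\tau}\qquad\text{on }I^\pm.
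\]
For an extended word $w$, Lemma \ref{lem:support} allows us to define
\[
Z^\pm_w(s)=Q^\pm\Jb_s^{-1}B^\pm_w(s,\Xb^\pm_s)\in E^S,\qquad s\in I^\pm.
\]
By Propositions \ref{prop:KS} and \ref{prop:jump} and Fubini's theorem, almost surely
\begin{equation}\label{eq:ZD}
Z^\pm_{(k,\tau)}(s)=\Dc^k_{\tau+s}\Xb\qquad\text{for }\tau\in S\text{ and almost every }s\in I^\pm.
\end{equation}

\begin{lemma}\label{lem:Z}
For each extended word $w$, the supremum norm and the $\frac13$-H\"older norm of $Z_w$ belong to $\LL$. Moreover, put
\[
r_{s,t}=Z_w(t)-Z_w(s)-\sum_{a\in\Ac}Z_{wa}(s)\Wc^a_{s,t}.
\]
Then, almost surely,
\begin{align}
|r_{s,t}|&\le R|t-s|^{4/5}&&(s,t\in I),\label{eq:first}\\
\Big|r_{s,t}-Z_{w0}(s)(t-s)-\sum_{a,b\in\Ac}Z_{wba}(s)\WW^{ab}_{s,t}\Big|&\le R|t-s|^{6/5}&&(s\le t).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Let $z_s=(s,\Xb_s,\Jb_s)$, where we use $j-\id$ as a Hilbert--Schmidt coordinate for the last entry. Group $x_\tau$ with the row of index $\tau$ of $j$, when $\tau\in\hS$. The fields
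\[
G_{k,\tau}(s,x,j)=\big(A_{k,\tau}(s,x),\ D_xA_{k,\tau}(s,x)\,j\big)
\]
have the triangular form required in Lemma \ref{lem:exp}. Equation \eqref{eq:tri} follows from \eqref{eq:sde} and \eqref{eq:liftJ}. Indeed, the $j$-part of $DG_{k,\tau}\cdot G_{k,\tau}$ is the row
\[
\sum_i\big(\pa_0\pa_iV_k[V_k]+\pa_0V_k\,\pa_iV_k\big)j^{\tau-h_i}=\sum_i\pa_i(\pa_0V_k\cdot V_k)\,j^{\tau-h_i},
\]
which matches the correction in $\pa_i\widetilde V_0$. So \eqref{eq:davie} holds.

Let $f_w(s,x,j)=j^{-1}B^\pm_w(s,x)$. For every letter $a$, including $0$,
\[
G_af_w=j^{-1}\big(DB^\pm_w\cdot A_a-D_xA_a\cdot B^\pm_w\big)=f_{wa}.
\]
For invertible $j$ and $j'=j+e$ we have
\[
j'^{-1}=j^{-1}-j^{-1}ej^{-1}+(j^{-1}e)^2j^{-1}-(j^{-1}e)^3j'^{-1}.
\]
Together with Lemma \ref{lem:inv} and the tameness of $B^\pm_w$, this shows that the second-order Taylor formula for $f_w(z_t)-f_w(z_s)$ has remainder $O(|t-s|^{3/2})$. Insert \eqref{eq:davie} into that formula and use \eqref{eq:shuffle}. We obtain
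\begin{multline*}
f_w(z_t)-f_w(z_s)=f_{w0}(z_s)(t-s)+\sum_af_{wa}(z_s)\Wc^a_{s,t}\\+\sum_{a,b}f_{wba}(z_s)\WW^{ab}_{s,t}+O(|t-s|^{3/2}).
\end{multline*}
Multiplying by $Q^\pm$ gives the same expansion for $Z_w$.

In particular, $Z_w(t)-Z_w(s)=O(|t-s|^{1/2})$, and Kolmogorov's criterion bounds the norms of $Z_w$. Also $r_{s,t}=O(|t-s|)$ for $s\le t$. The same holds for $r_{t,s}$, because $r_{s,t}+r_{t,s}=\sum_a(Z_{wa}(t)-Z_{wa}(s))\Wc^a_{s,t}$. The $\frac13$-H\"older norms of $\Wc$ and of $(s,t)\mapsto\WW_{s,t}$ lie in $\LL$, hence so do those of all these remainders. Lemma \ref{lem:path} now gives \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

The next step is a pathwise Norris argument, in the manner of \cite{HP}.

\begin{lemma}\label{lem:norris}
For each extended word $w$ there are $c>0$ and $R\in\LL$ such that, almost surely, for all $|\eta|\le1$,
\[
y_w:=\sup_{s\in I}|\langle\eta,Z_w(s)\rangle|\le R\,\langle\eta,\Mc\eta\rangle^c.
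\]
\end{lemma}

\begin{proof}
Put $\mu=\langle\eta,\Mc\eta\rangle^{1/2}$. Write $y\preceq y'$ if $y\le R\,y'^c$ for some $c>0$ and $R\in\LL$ that do not depend on $\eta$. This relation is transitive. All the quantities below are bounded by an element of $\LL$, so exponents may be lowered and the relation is stable under finite sums on the left.

Suppose that $y'\le R$ and
\begin{equation}\label{eq:opt}
y\le R\,(\delta^{-1}y'+\delta^{1/5})\qquad\text{for all }0<\delta\le\ve/2.
\end{equation}
Then $y\preceq y'$. To see this, take $\delta=\frac\ve2(y'/R)^{5/6}$, or let $\delta\to0$ if $y'=0$.

\emph{One letter.} Let $a=(k,\tau)$ with $\tau\in S$. By \eqref{eq:ZD}, each subinterval of $I$ of length $\delta$ contains a point where $|\langle\eta,Z_a\rangle|\le\delta^{-1/2}\mu$. Hence $y_a\le\delta^{-1/2}\mu+R\delta^{1/3}$, and $y_a\preceq\mu$ by \eqref{eq:opt}.

\emph{Adding a noise letter.} For $s\in I$, apply Lemma \ref{lem:rough} to $\varphi=(\langle\eta,Z_{wa}(s)\rangle)_{a\in\Ac}$. With \eqref{eq:first} we get $L\delta^{3/5}y_{wa}\le2y_w+R\delta^{4/5}$. Hence $y_{wa}\preceq y_w$ for all $a\in\Ac$. Repeating this step gives $y_{wba}\preceq y_w$ for all $a,b\in\Ac$.

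\emph{Adding the drift.} Use \eqref{eq:second} with $t=s+\delta$, and divide by $\delta$. Each point of $I$ is within $\delta$ of a point $s$ with $s,s+\delta\in I$, and $Z_{w0}$ is $\frac13$-H\"older. Therefore
\[
y_{w0}\le R\Big(\delta^{-1}\Big(y_w+\sum_ay_{wa}+\sum_{a,b}y_{wba}\Big)+\delta^{1/5}\Big),
\]
so $y_{w0}\preceq y_w$. Induction on the length of $w$ gives $y_w\preceq\mu$.
\end{proof}

\begin{proposition}\label{prop:main}
For each admissible word $w$ there are $c>0$ and $R\in\LL$ such that, almost surely, for all $\eta\in E^S$ with $|\eta|\le1$,
\[
|\langle\eta,B_w(0,\Xb)\rangle|\le R\,\langle\eta,\Mc\eta\rangle^c.
\]
\end{proposition}

\begin{proof}
By admissibility, $B^+_w(0,\Xb^+_0)=B_w^-(0,\Xb^-_0)$. So \eqref{eq:jump} and Lemma \ref{lem:support} give
\[
Z^-_w(0)-Z^+_w(0)=(Q^--Q^+)\Jb_0^{-1}B^-_w(0,\Xb^-_0)=B_w(0,\Xb).
\]
Apply Lemma \ref{lem:norris} with both signs.
\end{proof}

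\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}
The vector $F$ is in $\mathbb D^\infty$, and its Malliavin matrix is $\Mc_F=\Pi\Mc\Pi^*$. We use two classical criteria \cite[Theorem 2.1.2 and Proposition 2.1.5]{Nua}. If $\Mc_F$ is almost surely invertible, then $F$ has a density. If moreover $\|\Mc_F^{-1}\|\in\LL$, the density is of Schwartz class.

Apply Proposition \ref{prop:main} to $\eta=\Pi^*\zeta/(1+\|\Pi\|)$, with $|\zeta|=1$. There are countably many words. So, almost surely, any $\zeta\in\ker\Mc_F$ is orthogonal to $\Pi B_w(0,\Xb)$ for every admissible $w$. This proves (1).

There are finitely many words of length at most $n$. Taking for $\zeta$ an eigenvector of the least eigenvalue of $\Mc_F$, we get
\[
\rho_n(\Xb)\le R\,\lambda_{\min}(\Mc_F)^c
\]
for some $c>0$. This proves (2).

We turn to the corollary. Case (a) holds because $|\Xb|\in\LL$. In case (b), the martingale part $M$ of $X$ has bounded quadratic variation, and Gronwall's lemma gives $\sup_{[0,T]}|X|\le C(1+\sup_{[0,T]}|M|)$. Hence $\E e^{\kappa_0|\Xb|^2}<\infty$ for some $\kappa_0>0$. The hypothesis with $\kappa=\kappa_0/p$ then gives $1/\rho_n(\Xb)\in L^p$. In case (c), the functions $\rho_n$ are continuous and increase with $n$. By compactness, one of them has a positive lower bound on a closed ball containing the range of $\Xb$. \qed

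\subsection{Proof of Theorem \ref{thm:analytic}}
All words are admissible, by Lemma \ref{lem:adm}(ii). We work with $\Theta=S$. The fields $A_a$ are now analytic on all of $\R\times E^S$.

\smallskip
\emph{Step 1: the leaf.} Nagano's theorem \cite{Nag} states that a Lie algebra of analytic vector fields partitions the space into connected immersed analytic submanifolds, called leaves. The tangent space of a leaf at each point is the evaluation of the algebra there, and the flows of the fields preserve the leaves. Apply it to the algebra generated by the $A_a$, which is spanned by $A_0$ and the $B_w$.

Let $\widehat\Oc$ be the leaf through $(0,x^*)$. It contains $\R\times\{x^*\}$, which is an integral curve of $A_0$. Since $A_0s=1$ and $B_ws=0$, the slice
\[
\Oc=\{x:(0,x)\in\widehat\Oc\}
\]
is an immersed analytic submanifold whose tangent spaces are spanned by the $B_w(0,\cdot)$. The field $A_0$ is complete, by linear growth. Flowing along it for time $-s$ maps $\widehat\Oc$ continuously onto $\{0\}\times\Oc$, so $\Oc$ is connected. This construction is standard in control theory \cite{SJ}.

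\smallskip
\emph{Step 2: $\Xb\in\Oc$ almost surely.} For $s\in[-T,0]$, let $z_s=(s,(X_{\tau+s})_{\tau\in S})$. Then $z_{-T}=(-T,x^*)\in\widehat\Oc$. Cut $[-T,0]$ into intervals $I$ of length at most $\ve$, with all the points $-\tau$, $\tau\in S$, among their endpoints. On such an interval, call $\tau$ \emph{active} if $\tau+I\subset\R_+$.

Lemma \ref{lem:exp} applies to the active dates, the other coordinates being frozen at $X_0$. At an inactive date, the component of $A_0(z_s)$ is $V_0(\tau+s,X_0,\dots,X_0)=0$. So the whole vector $z$ satisfies \eqref{eq:davie} on $I$, with the field $A_0$ and the active noise fields. By Lemma \ref{lem:path}, the remainder is at most $R|t-s|^{6/5}$.

This says that, pathwise, $z$ solves the rough differential equation with these fields, driven by the geometric rough path $(\Wc,\WW)$. For smooth fields, such equations have unique local solutions, forwards and backwards in time, and they are invariant under changes of coordinates \cite[Chapters 7 and 8]{FH}.

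Given $u\in I$, take a small embedded piece of the leaf through $z_u$. The fields are tangent to it, so we can solve the equation inside it near time $u$. By uniqueness this solution is $z$. Thus the leaf containing $z_u$ is a locally constant function of $u$, and $z_0=(0,\Xb)\in\widehat\Oc$.

\smallskip
\emph{Step 3: if $g$ is tame and analytic on $E^S$ and $g|_\Oc\not\equiv0$, then $g(\Xb)\neq0$ almost surely.} The Malliavin derivative of $g(\Xb)$ vanishes almost surely on the event $\{g(\Xb)=0\}$ \cite[Proposition 1.3.16]{Nua}. So $\langle\nabla g(\Xb),\Mc\nabla g(\Xb)\rangle=0$ on that event.

Proposition \ref{prop:main} holds for all $\eta$ simultaneously. It therefore gives $(B_wg)(0,\Xb)=0$ almost surely on the event, for every $w$. The function $(B_wg)(0,\cdot)$ is again tame, so we can iterate. Almost surely on $\{g(\Xb)=0\}$, all the functions $B_{v_1}\cdots B_{v_r}g$ vanish at $(0,\Xb)$.

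If the event had positive probability, then by Step 2 the function $g|_\Oc$ would vanish to infinite order at some point. It would then vanish identically, because $\Oc$ is connected.

\smallskip
\emph{Step 4: conclusion.} Consider the determinants $\Delta=\det(\Pi B_{w_1},\dots,\Pi B_{w_d})(0,\cdot)$. By analyticity and connectedness, (d) says that one of them is not identically zero on $\Oc$. Step 3 then gives (c). Theorem \ref{thm:main} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear.

If (d) fails, every point of $\Oc$ is critical for $\Pi|_\Oc$. By Sard's theorem, $\Pi(\Oc)$ is a Lebesgue null set. By Step 2 it carries the law of $F$, so (b) fails. \qed

\section{Counterexamples: proof of Theorem \ref{thm:sharp}}\label{s:sharp}

In the three examples $X_0=0$, and the It\^o and Stratonovich forms coincide.

\subsection{Ellipticity at every point does not give smoothness}
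We use the known fact that a delayed drift can erase the past; a similar drift appears in the introduction of \cite{ORS}. Let $\psi:\R\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,4]$ and $\psi=1$ on $[5,\infty)$. Take $T=6$ and
\[
dX_t=-\psi'(t-1)X_{t-1}\,dt+e^{-\kappa X_{t-3}^2}\,dW_t.
\]
Then $\rho_1(x)=e^{-\kappa x_3^2}$. Let $M$ be the martingale part of $X$. We have $X=W$ on $[0,3]$ and $X=M$ on $[0,5]$. Integration by parts gives
\[
X_6=M_6-\int_4^5\psi'(t)M_t\,dt=\int_4^6\psi(t)e^{-\kappa W_{t-3}^2}\,dW_t.
\]
Given $\Fc_3$, this is a centred Gaussian variable with variance
\[
v=\int_4^6\psi(t)^2e^{-2\kappa W_{t-3}^2}dt.
\]
So its density $p$ has the nonnegative Fourier transform $\hat p(\xi)=\E e^{-v\xi^2/2}$.

Suppose that $p$ is $C^{2j}$ near $0$, or merely bounded near $0$ if $j=0$. Then the Gaussian mollifications of $p$ have derivatives of order $2j$ at $0$ that stay bounded. By monotone convergence $\int\xi^{2j}\hat p(\xi)\,d\xi<\infty$, that is, $\E v^{-j-1/2}<\infty$.

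However, $\PP(\min_{[1,3]}W\ge n)\ge ce^{-n^2}$, and on this event $v\le2e^{-2\kappa n^2}$. Letting $n\to\infty$ shows that $\E v^{-j-1/2}=\infty$ as soon as $(2j+1)\kappa>1$. This proves (1).

\subsection{Cancellation at a resonant maturity}
Take the delays $3$ and $4$, and $T=5$. Then $S=\{1,2,5\}$ and $4\in\hS\cap\Lambda$. So $T$ is resonant, although it is not a sum of delays.

Let $\beta,\chi\in C_c^\infty(\R)$ satisfy $\beta(u)=u$ on $[0,1]$, $\chi=0$ on $[0,3]$ and $\chi(5)=1$. Let $X=(P,U,Y)$ solve
\begin{gather*}
dP_t=dW^1_t,\qquad dU_t=dt+\chi(t)\,dW^2_t,\\
dY_t=\big[(5-t)\sin P_{t-4}-(4-t+\beta(U_{t-4}))\sin P_{t-3}\big]dt.
\end{gather*}
For $t\le5$ we have $4-t+\beta(U_{t-4})=(4-t)^+$. Hence
\[
Y_5=\int_4^5(5-t)\sin W^1_{t-4}\,dt-\int_3^4(4-t)\sin W^1_{t-3}\,dt=0.
\]
On the other hand, $\Pi A_{1,5}=e_1$ and $\Pi A_{2,5}=e_2$ at $s=0$. For the letter $a=(1,1)$ we have $A_a=\pa_{p_1}$, and
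\[
B_{a0}=s\cos p_1\,\pa_{y_5},\qquad B_{a00}=\cos p_1\,\pa_{y_5},\qquad B_{a00a}=-\sin p_1\,\pa_{y_5}.
\]
The projections of $A_{1,5}$, $A_{2,5}$, $B_{a00}$ and $B_{a00a}$ span $\R^3$ uniformly. This proves (2).

\subsection{Away from equilibrium, spanning is not necessary}
Take $T=3/2$, which is not resonant for the delay $1$, and
\[
dU_t=dt+U_{t-1}\,dW^1_t,\qquad dY_t=(1-t+U_{t-1})\,dW^2_t.
\]
Since $U_t=t$ on $[0,1]$, we find
\[
U_T=\frac32+\int_1^{3/2}(t-1)\,dW^1_t,\qquad Y_T=\int_0^1(1-t)\,dW^2_t.
\]
This is a nondegenerate Gaussian vector. But all the fields $A_a$, and hence all brackets, are tangent to the submanifolds
\[
\{u_{1/2}=\tfrac12+s,\ y_{3/2}=\text{const}\}.
\]
One of these contains $(0,\Xb)$. So the second coordinate of every $\Pi B_w(0,\Xb)$ vanishes. This proves (3). \qed

\begin{thebibliography}{CMM11}

\bibitem[BM95]{BM} D. R. Bell and S.-E. A. Mohammed, \emph{Smooth densities for degenerate stochastic delay equations with hereditary drift}, Ann. Probab. 23 (1995), 1875--1894.

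\bibitem[CMM11]{CMM} C. Califano, L. A. M\'arquez-Mart\'inez and C. H. Moog, \emph{Extended Lie brackets for nonlinear time-delay systems}, IEEE Trans. Automat. Control 56 (2011).

\bibitem[CM18]{CM} C. Califano and C. H. Moog, \emph{T-accessibility for a class of nonlinear time-delay systems}, American Control Conference, Milwaukee, 2018.

\bibitem[CE20]{CE} R. Chhaibi and I. Ekren, \emph{The H\"ormander condition for delayed stochastic differential equations}, Ann. H. Lebesgue 3 (2020); arXiv:1610.05229.

\bibitem[FH14]{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.

\bibitem[HP13]{HP} M. Hairer and N. S. Pillai, \emph{Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths}, Ann. Probab. 41 (2013), 2544--2598.

\bibitem[H\"or67]{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

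\bibitem[KC67]{KC} F. M. Kirillova and S. V. Churakova, \emph{On the problem of controllability of linear systems with aftereffect}, Differ. Uravn. 3 (1967), 436--445.

\bibitem[KS84]{KS} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin calculus, I}, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 271--306.

\bibitem[Nag66]{Nag} T. Nagano, \emph{Linear differential systems with singularities and an application to transitive Lie algebras}, J. Math. Soc. Japan 18 (1966), 398--404.

\bibitem[Nua06]{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem[ORS21]{ORS} A. Ohashi, F. Russo and E. Shamarova, \emph{Smoothness of densities for path-dependent SDEs under H\"ormander's condition}, J. Funct. Anal. 281 (2021); arXiv:2011.04089.

\bibitem[SJ72]{SJ} H. J. Sussmann and V. Jurdjevic, \emph{Controllability of nonlinear systems}, J. Differential Equations 12 (1972), 95--116.

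\bibitem[Tak07]{Tak} A. Takeuchi, \emph{Malliavin calculus for degenerate stochastic functional differential equations}, Acta Appl. Math. 97 (2007), 281--295.

\end{thebibliography}

\end{document}
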